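# Programming Boltzmann Machines through the Fluctuation Rates of Probabilistic Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of probabilistic bits (p-bits) are normally programmed by rewriting their synaptic weights. Banerjee *et al.* showed that the correlation between two p-bits can instead be set by the fluctuation rate of a hidden p-bit placed between them. We solve that motif exactly and find that its coupling cannot change sign and does not add when several links share a p-bit. We then construct networks with fixed weights in which rates alone program every Ising model with bounded parameters on a given graph. Each parameter takes one hidden p-bit, the smallest possible number of tunable rates. The couplings have a closed form, pass monotonically through zero, and are exactly additive and symmetric in the limit of slow computational p-bits. Away from that limit we prove an explicit bound on the sampling error, with polynomial overhead at bounded degree. The construction uses thermally activated computational p-bits. At the cost of two more p-bits per spin, it also works within the equations of the original proposal.

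## I. Introduction

A p-bit is a fluctuating binary unit whose mean output is controlled by an analog input. Interconnected p-bits can sample from Boltzmann distributions, which makes them useful for optimization, inference and learning [1–3]. The problem is encoded in the couplings, so a general-purpose machine needs a way to change them. Existing machines use a processor in the loop [2], programmable amplifiers [4] or on-chip weight memory [5].

Banerjee, Konakanchi, Datta and Upadhyaya [6] proposed using a timescale instead. In their motif, one computational p-bit drives another through a hidden p-bit. Speeding up the hidden p-bit lets the synapse average away its noise, which strengthens the effective coupling. They obtained an approximate formula for one driven pair and suggested that two such links per edge would give a programmable Boltzmann machine. Related recent work has examined circuit-mediated couplings between tunnel junctions [7] and the effects of communication delays [5,8,9]. To our knowledge, it has not been shown that fluctuation rates can program the joint distribution of a network.

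Here we show that they can, although the original motif must be changed. We use two known ingredients. Filtered telegraph noise has a beta distribution [10,11]. Also, for spins with exponential flip rates, fast independent fluctuations of the couplings average to an effective Hamiltonian, as shown by Garrido, Marro, Torres and co-workers [12–14]. In those works the distribution of the fast couplings is prescribed. Our contributions are a link that generates it from a single p-bit while preserving detailed balance, the tuning law of that link, error bounds at finite speed, and a realization within the model of Ref. [6].

## II. Main Results

Consider a graph with $n$ vertices and edge set $E$. The goal is to sample from

$$
\pi(m)\propto\exp\Big(\sum_{ij\in E}K_{ij}m_im_j+\sum_i h_im_i\Big),\qquad |K_{ij}|,\,|h_i|\le W, \tag{1}
$$

with weights that do not depend on $K_{ij}$ or $h_i$. The only controls are the ratios $\kappa=\tau_s/\tau_r^h$ of the synaptic time to the correlation times of the hidden p-bits. The gain $\beta$ is absorbed into the weights $a,g,K_0$ below, and $K=\beta J_{\rm eff}$.

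Our building block is a *reciprocal link* with fixed weights $a,g,K_0>0$. Its hidden p-bit receives $a(m_i+m_j)$. Each of the p-bits $i$ and $j$ receives $-g\,m_h$ from the hidden p-bit, plus $K_0$ times the output of its partner. A bias $h_i$ is a link to a p-bit clamped at $m_0=+1$.

First, we replace the piecewise approximation of Ref. [6] by an exact expression for all $\kappa$ and all weights. It shows that those links cannot be combined into Eq. (1) by adding their pairwise couplings.

Second, we show that reciprocal links between slow, thermally activated p-bits give exactly Eq. (1). Each coupling depends only on the rate of its own hidden p-bit:

$$
K(\kappa)=K_0-\frac12\ln\frac{{}_1F_1\big(\tfrac{1+u}{2}\kappa;\,\kappa;\,2g\big)}{{}_1F_1\big(\tfrac12\kappa;\,\kappa;\,2g\big)},\qquad u=\tanh 2a, \tag{2}
$$

where ${}_1F_1$ is Kummer's function. This coupling is strictly decreasing in $\kappa$. With $K_0$ chosen to center its range, it takes every value in

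$$
|K|<\tfrac14\big[ug-\ln(1+u\tanh g)\big]. \tag{3}
$$

Any $W$ is therefore reachable. A one-way version of the link programs $K_{ij}$ with either sign and leaves $K_{ji}=0$.

Third, we bound the error at finite synapse speed. At bounded degree and bounded $W$, the network comes within total variation distance $\epsilon$ of Eq. (1) in a time polynomial in $n$, $1/\epsilon$ and the relaxation time of ordinary Gibbs sampling.

Fourth, we obtain the same programmability using only the p-bits of Ref. [6] and a single synaptic time constant. This network has $3n$ untuned and $|E|+n$ tuned p-bits.

Section III defines the model, Sec. IV develops these results, and Sec. V discusses their limits. The appendices contain the remaining proofs.

## III. Model Description

We write $x_i=\beta I_i$ for the dimensionless input of p-bit $i$. Every input obeys

$$
\tau_s\dot x_i+x_i=\beta\sum_jJ_{ij}m_j . \tag{4}
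$$

Equivalently, each output passes through a unit-gain filter, $\tau_s\dot{\tilde m}_j+\tilde m_j=m_j$, and $x_i=\beta\sum_jJ_{ij}\tilde m_j$. The filtered outputs start in $[-1,1]$ and hence stay there. Constant biases come from the clamped p-bit.

We use two established behavioral models, called designs 1 and 2 in Ref. [15]. A *comparator* p-bit has output

$$
m_i=\operatorname{sign}(\tanh x_i+\eta_i), \tag{5}
$$

where $\eta_i$ is redrawn uniformly from $[-1,1]$ at the times of a Poisson process of rate $1/\tau_r^i$. We call each redrawing a refresh. Equations (4) and (5) are the model of Ref. [6].

An *activated* p-bit flips at the rate

$$
r_i=\gamma\,e^{-m_ix_i}. \tag{6}
$$

This is the autonomous p-bit of Ref. [16], and the Néel–Brown law used for superparamagnetic junctions [8]. Both types have mean output $\tanh x_i$ at constant input, but they respond differently to a fluctuating input.

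All noise sources are independent, and hidden p-bits are always comparators. We denote total variation distance by $\|\cdot\|$.

## IV. Synaptic Programmability

### A. Hidden p-bit model

Suppose a hidden p-bit has constant input and mean output $u$. Its filtered output $X=\tilde m_h$ has the stationary density [10,11] (Appendix A)

$$
f_u(X)\propto(1+X)^{\kappa(1+u)/2-1}(1-X)^{\kappa(1-u)/2-1},\qquad |X|<1. \tag{7}
$$

In the motif of Ref. [6], p-bit 1 drives the hidden p-bit with weight $J_1>0$, and the hidden p-bit drives comparator 2 with weight $J_2>0$. As in that work, take p-bit 1 to be slow and define $J_{21}$ by $\langle m_1m_2\rangle=\tanh\beta J_{21}$. Put $u=\tanh\beta J_1$ and $g=\beta J_2$. Because $\eta_2$ is independent of $X$,

$$
\tanh\beta J_{21}=\int_{-1}^{1}\tanh(gX)\,f_u(X)\,dX . \tag{8}
$$

Exchanging $J_1$ and $J_2$ gives $J_{12}$. As $\kappa$ varies, the coupling covers exactly the interval (Appendix A)

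$$
\tanh^{-1}(u\tanh g)<\beta J_{21}<ug . \tag{9}
$$

The error-function formula of Ref. [6] replaces $f_u$ by a Gaussian and the hyperbolic tangent in the integral by a sign. It diverges as $\kappa\to\infty$, whereas the true coupling saturates.

There are three obstacles to building Eq. (1) from this motif.

(i) *The sign is fixed.* By Eq. (9), a link can be neither switched off nor reversed.

(ii) *Links do not add.* Let slow p-bits $A$ and $B$ drive one target through links with $\kappa_A\to\infty$ and $\kappa_B\to0$. Then

$$
\langle m\rangle=\sum_\pm\frac{1\pm um_B}{2}\tanh\big[g(um_A\pm1)\big]=u\,m_B+O\big(e^{-2g(1-u)}\big). \tag{10}
$$

For the values $\beta J_1=0.1$ and $\beta J_2=50$ used in Ref. [6], adding the pairwise couplings predicts $\langle m\rangle\approx\tanh(5m_A+0.1m_B)\approx m_A$. The actual mean is about $0.1\,m_B$. The noise of the weak link erases the strong link.

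(iii) *Comparators in a loop miss the intended Boltzmann law.* Couple two comparators directly and symmetrically, put $\theta=\tanh\beta J>0$, and let $\tau_s\to0$. If $|\eta_1|<\theta$ or $|\eta_2|<\theta$, one p-bit copies the other. Otherwise their outputs are independent fair signs. The idealized Eq. (5) thus gives $\langle m_1m_2\rangle=2\theta-\theta^2$, while the Boltzmann value is $\theta$.

### B. Effective model

We now take the computational p-bits to be activated. Besides the reciprocal link, we allow a *one-way link* $j\to i$. Its hidden p-bit receives $am_j$, p-bit $i$ receives $K_0m_j-gm_h$, and p-bit $j$ receives nothing.

Hold all computational outputs at a configuration $m$. After transients, $x_i=\sum_j(K_0m_j-gX_{ij})$, where the sum runs over links feeding $i$. The $X_{ij}$ are independent, since the hidden p-bits have constant inputs and independent noise.

The variable $m_iX_{ij}$ has the density (7), with a mean $u_s$ that depends only on $s=m_im_j$:

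$$
(u_+,u_-)=\begin{cases}(\tanh2a,\ 0)&\text{reciprocal link},\\ (\tanh a,\ -\tanh a)&\text{one-way link}.\end{cases}
$$

By Euler's integral for Kummer's function, the generating function of Eq. (7) is

$$
M_u(z)=\langle e^{zX}\rangle=e^{-z}\,{}_1F_1\big(\tfrac{1+u}{2}\kappa;\kappa;2z\big).
$$

The mean flip rate therefore factorizes over links, as in Refs. [12–14]:

$$
\bar r_i(m)=\gamma\prod_je^{-K_0m_im_j}\,M_{u_{m_im_j}}(g). \tag{11}
$$

Since $s=\pm1$, we can write $M_{u_s}(g)=c\,e^{s\Lambda}$ with

$$
\Lambda(\kappa)=\frac12\ln\frac{M_{u_+}(g)}{M_{u_-}(g)},\qquad c=\sqrt{M_{u_+}(g)M_{u_-}(g)} . \tag{12}
$$

Jensen's inequality gives $c\ge e^{g(u_++u_-)/2}\ge1$. Hence

$$
\bar r_i(m)=\gamma\,c_i\,e^{-m_iH_i},\qquad H_i=\sum_jK_{ij}m_j,\qquad K_{ij}=K_0-\Lambda(\kappa_{ij}), \tag{13}
$$

where $c_i\ge1$ does not depend on $m$, and $K_{i0}=h_i$. We call the Markov chain with these rates the *effective model*. Section IV C proves that it describes the network as $\gamma\to0$.

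*Detailed balance.* Both ends of a reciprocal link see the same $\kappa$ and the same $u_\pm$, so $K_{ij}=K_{ji}$ with no rates to match. The product $\pi(m)\bar r_i(m)$ is then independent of $m_i$. This is detailed balance for Eq. (1), with the couplings of Eq. (2).

*Tuning range.* Appendix B proves that $\Lambda$ is strictly increasing for both link types, with limits

$$
\Lambda(0)=\frac12\ln\frac{1+u_+\tanh g}{1+u_-\tanh g},\qquad \Lambda(\infty)=\frac g2\,(u_+-u_-). \tag{14}
$$

Placing $K_0$ at their midpoint gives Eq. (3) for a reciprocal link. For example, $u=0.96$ and $g=5$ cover $|K|\le1$. For a one-way link the range is $|K|<\frac12[ug-\tanh^{-1}(u\tanh g)]$, with $u=\tanh a$.

Extreme rates are not needed. A reciprocal link with $u=3/4$ and $g=10(W+1)$ covers $[-W,W]$ using only $2\le\kappa\le2g$ (Appendix B).

Physically, the hidden p-bit of a reciprocal link is noisier when its two neighbors disagree, and noise speeds up activated escape. Slowing the hidden p-bit lets more of this noise through the synapse. This shortens the life of the disagreeing states and makes the link more ferromagnetic.

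*Necessity.* The construction uses $|E|+n$ tunable rates. No scheme whose output distribution is locally Lipschitz in its rates can realize Eq. (1) with fewer, because such a map cannot increase dimension. The exponential law is also forced. Among up–down symmetric flip rates with mean response $\tanh x$, only Eq. (6) turns every independent fluctuating input into a constant shift of the field (Appendix A).

### C. Finite synapse speed

Let all links share the weights $a,g,K_0$. Let at most $d$ links, including the bias link, meet any computational p-bit. Define

$$
B=d(g+K_0),\qquad R=\gamma e^{B},\qquad T=(1+2a)\tau_s+\max\tau_r^h .
$$

Here $B$ bounds the inputs, $R$ bounds the flip rates, and $T$ measures how long a link takes to relax.

Let $P_{[0,t]}$ be the law of the whole trajectory of the computational outputs. Let $\bar P_{[0,t]}$ be that of the effective model started from the same configuration. Appendix C proves that, for either link type and any initial state,

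$$
\big\|P_{[0,t]}-\bar P_{[0,t]}\big\|\le2nBRT\,\big[1+(d+1)Rt\big]. \tag{15}
$$

At fixed $\gamma t$, this error vanishes linearly in $\gamma T$.

For reciprocal links, Eq. (15) gives a sampling guarantee. Let $\lambda$ be the spectral gap of Gibbs sampling for Eq. (1), with each spin updated at unit rate. For $0<\epsilon\le1/2$, put $\ell=\ln[1/(\epsilon\sqrt{\pi_{\min}})]$, where $\pi_{\min}=\min_m\pi(m)$. If

$$
\gamma T\le\frac{\epsilon\lambda}{2(d+3)Be^{2B}\,n\ell}, \tag{16}
$$

then the law of $m(t)$ is within $\epsilon$ of $\pi$ for every $t\ge t_0=\ell/(2\gamma\lambda)$. With equality in Eq. (16),

$$
t_0=(d+3)Be^{2B}\,\frac{n\ell^2}{\epsilon\lambda^2}\,T . \tag{17}
$$

Since $\ln(1/\pi_{\min})\le n(\ln2+2dW)$, this time is polynomial in $n$, $1/\epsilon$ and $1/\lambda$ at fixed $d$ and $W$. The graph may contain loops, and the couplings may be strong and frustrated.

### D. Comparator-only network

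Finally, we replace each activated p-bit by three comparators wired as a set–reset latch. Let $x_i$ be the same weighted sum of link signals as before.

Two *triggers* $p_i^\pm$ have inputs $x_i/2\mp S$ and a short correlation time $\tau_p$. A *latch*, with correlation time $\tau_s$, supplies the computational output $m_i$. Its input $y_i$ obeys

$$
\tau_s\dot y_i+y_i=Lm_i+G\,(p_i^++p_i^-),\qquad G\ge2L . \tag{18}
$$

For large $S$, the triggers usually rest at $p_i^\pm=\mp1$ and cancel, so the latch holds its state. Trigger $p_i^\pm$ emits brief pulses at a rate nearly proportional to $e^{\pm x_i}$, and each pulse sets $m_i=\pm1$. This reproduces Eq. (6), although every element obeys Eqs. (4) and (5).

Appendix D proves the following statement. *For every graph, $W$ and $\epsilon$, there are fixed weights, a fixed $\tau_p$ and a time $t_0$ with this property: for every model (1), setting the hidden rates by Eq. (2) and starting the network at rest gives an output $m(t_0)$ whose law is within $\epsilon$ of $\pi$.*

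At fixed $d$ and $W$, the weights and $\tau_s/\tau_p$ are polynomial in $n$, $1/\epsilon$ and $1/\lambda$. The time $t_0$ exceeds Eq. (17) by at most a logarithmic factor. Here $\lambda$ and $\ell$ take their worst values over the models that the network is to serve.

## V. Outlook

Fluctuation rates can replace programmable weights throughout a Boltzmann machine, with one rate per parameter. Monotonicity also gives a local learning rule. The gradient of the log-likelihood with respect to $K_{ij}$ is $\langle m_im_j\rangle_{\rm data}-\langle m_im_j\rangle_\pi$ [3]. In the effective model, the flow

$$
\frac{d\ln\kappa_{ij}}{dt}\propto\langle m_im_j\rangle_\pi-\langle m_im_j\rangle_{\rm data}
$$

therefore never decreases the likelihood, and it needs no calibration of Eq. (2).

Our results are analytical statements about behavioral models, and we have not tested them in device simulations. The factor $e^{2B}$ comes from worst-case flip rates and is very large for typical parameters. Equation (17) thus establishes a scaling law and is not an estimate of practical speed. Exact symmetry requires equal weights on the two arms of a link, and the comparator-only network requires fast triggers and a large weight $G$. Sharper bounds, especially for dense graphs, and the effect of weight mismatch remain open.

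## Appendix A: Hidden p-bit model analytics

*Stationary density.* Let $f^\pm(X)$ be the joint densities of $X$ and $m_h=\pm1$, and put $f=f^++f^-$. Stationarity requires

$$
\partial_X\big[(\pm1-X)f^\pm\big]=\kappa\Big(\frac{1\pm u}{2}f-f^\pm\Big).
$$

Both equations are solved by $f^\pm=(1\pm X)f/2$ if $[(1-X^2)f]'=\kappa(u-X)f$. This gives Eq. (7), and the fluxes vanish at $X=\pm1$. The stationary law is unique, because two copies that share their refreshes converge to each other.

For smooth $\psi$, integration by parts gives

$$
\big\langle(1-X^2)\psi'(X)\big\rangle=\kappa\,\big\langle(X-u)\psi(X)\big\rangle. \tag{A1}
$$

Taking $\psi=1$ and $\psi=X$ gives mean $u$ and variance $(1-u^2)/(1+\kappa)$. Thus $X\to u$ as $\kappa\to\infty$. As $\kappa\to0$ we have $\langle X^2\rangle\to1$, so $X$ tends in law to $\pm1$ with probabilities $(1\pm u)/2$. These limits give Eqs. (10) and (14), and the endpoints of Eq. (9).

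*Range of Eq. (8).* For $u>0$, the function $\nu(X)=f_u(X)-f_u(-X)$ is positive on $(0,1)$. It has mass less than 1 and first moment $u$. The right side of Eq. (8) equals $\int_0^1\tanh(gX)\,\nu\,dX$.

On $(0,1)$ we have $\tanh(gX)>X\tanh g$, which gives the lower bound in Eq. (9). For the upper bound, complete $\nu$ to a probability measure with an atom at zero and apply Jensen's inequality. Continuity in $\kappa$ fills the interval.

*Uniqueness of the activated law.* An up–down symmetric flip rate with mean response $\tanh x$ has the form $e^{-mx}\chi(x)$, where $\chi$ is positive and even. Add a fluctuating input $Y=\pm g$ with probabilities $q_\pm>0$. It acts as a constant shift of the field if the ratio of the two averaged rates is $Ce^{2x}$, with $C$ independent of $x$. This condition reads

$$
q_+(e^{g}-Ce^{-g})\,\chi(x+g)=q_-(Ce^{g}-e^{-g})\,\chi(x-g).
$$

Setting $x=0$ shows that the two coefficients are equal. They cannot both vanish when $g>0$. Setting $x=g$ then gives $\chi(2g)=\chi(0)$. If this holds for every $g$, then $\chi$ is constant.

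## Appendix B: Monotonicity and tuning range

We prove that if $u_+>u_-$ and $u_++u_-\ge0$, then $\partial_\kappa\Lambda>0$ for all $\kappa,g>0$. Both link types meet these conditions. We use a Riccati equation, a familiar tool for studying Kummer ratios as functions of their argument [17]. Here we apply it to the dependence on $\kappa$.

Let $v=\partial_z\ln M_u(z)$, which is smooth in $z$ and in $\kappa>0$. Equation (A1) with $\psi=e^{zX}$ gives $z(M-M'')=\kappa(M'-uM)$. Hence

$$
v'=1-v^2-\frac\kappa z\,(v-u),\qquad v(0)=u. \tag{B1}
$$

We use one positivity principle four times. Suppose $y$ is bounded near zero, $q$ is continuous on $[0,\infty)$, and

$$
y'+(\kappa/z+q)\,y>0\quad\text{for }z>0 .
$$

Then $y>0$ for $z>0$, because $z^\kappa e^{\int_0^zq}\,y$ is strictly increasing and tends to zero at the origin.

Write $v_\pm$ for $v$ at $u=u_\pm$, and put $\delta_\pm=v_\pm-u_\pm$ and $w_\pm=-\partial_\kappa v_\pm$. The derivative $v'$ is the variance of an exponentially tilted distribution, so $\delta_\pm>0$ for $z>0$. In particular, $v_++v_->0$. Equation (B1) now gives the following steps in turn.

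1. For $y=v_+-v_-$,
$$y'+(\kappa/z+v_++v_-)\,y=\kappa(u_+-u_-)/z>0 .$$
Hence $v_+>v_-$.

2. For $y=\delta_--\delta_+$,
$$y'+(\kappa/z)\,y=(v_+-v_-)(v_++v_-)>0 .$$
Hence $\delta_->\delta_+$.

3. Differentiating Eq. (B1) in $\kappa$ gives
$$w_\pm'+(\kappa/z+2v_\pm)\,w_\pm=\delta_\pm/z>0 .$$
Hence $w_\pm>0$.

4. For $y=w_--w_+$,
$$y'+(\kappa/z+2v_-)\,y=(\delta_--\delta_+)/z+2(v_+-v_-)w_+>0 .$$
Hence $w_->w_+$.

Since $M_u(0)=1$, we conclude that

$$
\partial_\kappa\Lambda=\frac12\int_0^g(w_--w_+)\,dz>0 .
$$

*A finite window.* Take a reciprocal link with $u=3/4$. At zero mean, Eq. (A1) gives

$$
\langle X^{2k}\rangle=\prod_{l=1}^k\frac{2l-1}{\kappa+2l-1}\le\frac{(2k-1)!!}{(\kappa+1)^k},
$$

so $M_0(g)\le e^{g^2/[2(\kappa+1)]}$. Together with $M_u(g)\ge e^{ug}$, this yields $\Lambda(2g)\ge g/4$.

At $\kappa=2$ the density $f_0$ is uniform, so $M_0(g)=\sinh(g)/g$. Since $M_u(g)\le e^g$,

$$
\Lambda(2)\le\frac12\ln\frac{2g}{1-e^{-2g}}\le\frac12\ln(1+2g).
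$$

For $g=10(W+1)$ we have $\ln(1+2g)\le\ln21+W$, and therefore $\Lambda(2g)-\Lambda(2)>2W$. The choice $K_0=[\Lambda(2)+\Lambda(2g)]/2$ covers $[-W,W]$.

## Appendix C: Error at finite synapse speed

*Relaxation of the links.* Suppose p-bit $i$ and its neighbors are frozen from time zero, with the links in an arbitrary state. Compare the links at $i$ with stationary copies, marked by a star, that share all later refreshes. We have $|\tilde m_j-m_j|\le2e^{-t/\tau_s}$, so corresponding hidden inputs differ by at most $4ae^{-t/\tau_s}$.

Two corresponding hidden outputs differ only if no refresh has yet occurred, or if their common $\eta$ lies between the two thresholds. Therefore

$$
\langle|m_h-m_h^*|\rangle\le2e^{-t/\tau_r^h}+4ae^{-t/\tau_s}.
$$

Filtering preserves the time integral of this bound, and the initial value of $X-X^*$ contributes at most $2e^{-t/\tau_s}$. Summing over links gives $\langle|x_i-x_i^*|\rangle\le\phi(t)$, where $\phi$ is independent of the initial state and

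$$
\int_0^\infty\phi\,dt\le d\big[2K_0\tau_s+g(2\tau_s+4a\tau_s+2\max\tau_r^h)\big]\le2BT\equiv\Theta. \tag{C1}
$$

*Trajectories.* Give each computational p-bit a Poisson clock of rate $R$. When the clock rings, flip the p-bit with probability $e^{-m_ix_i-B}$. This generates Eq. (6). The effective model uses the same clocks, with flip probability $\bar r_i/R$.

Condition on all ring times. For a ring at $i$, let $\alpha$ be the time since the previous ring at $i$ or a neighbor, or since the start if there was none. During that interval these p-bits are frozen. The hidden p-bits on the links at $i$ feed only these p-bits, whose inputs are not consulted in the interval. Their refreshes in the interval are therefore independent of the history of $m$ before the ring.

The function $e^{-m_ix-B}$ is 1-Lipschitz for $|x|\le B$. Given the history of $m$, the flip probability thus differs from $\bar r_i/R$ by at most $\phi(\alpha)$. Couple the decisions of the two processes one ring at a time. The probability that they separate before time $t$ is at most the expected sum of $\phi(\alpha)$ over all rings.

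For a ring at time $t'$, the age $\alpha$ has density at most $(d+1)R$ on $(0,t')$, together with an atom at $t'$. The expected sum is therefore at most

$$
nR\int_0^t\big[(d+1)R\Theta+\phi(t')\big]dt'\le nR\Theta\,\big[1+(d+1)Rt\big], \tag{C2}
$$

which is Eq. (15).

*Sampling.* Gibbs sampling flips spin $i$ at the rate $e^{-m_iH_i}/(2\cosh H_i)$. By Eq. (13), $\bar r_i$ is at least $2\gamma$ times this rate. Both chains are reversible for $\pi$, so comparing their Dirichlet forms shows that the effective model has gap at least $2\gamma\lambda$.

A reversible chain with gap $\Gamma$ is within $\frac12\pi_{\min}^{-1/2}e^{-\Gamma t}$ of equilibrium at time $t$, from any start [18]. At $t_0=\ell/(2\gamma\lambda)$ this is at most $\epsilon/2$.

We have $\ell\ge1$, and the test function $m_i$ shows that $\lambda\le1$. At $t_0$, Eq. (C2) is thus at most $(d+3)Be^{2B}n\ell\gamma T/\lambda$, which Eq. (16) bounds by $\epsilon/2$. For $t>t_0$, apply the same argument starting from the full state of the network at time $t-t_0$.

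## Appendix D: Comparator-only network analytics

*Triggers.* We say that $p^\pm$ fires when it equals $\pm1$. By Eq. (5), this happens exactly when

$$
(1\mp\eta)/2<(1+e^{2S\mp x})^{-1}.
$$

Put $\rho=(1+e^{2S-B})^{-1}$ and $U=(1\mp\eta)/(2\rho)$. Call a refresh a *candidate* if $U<1$. Since $|x|\le B$, no other refresh can lead to firing.

The candidates of each trigger form a Poisson process of rate $R=\rho/\tau_p$, and we define $\gamma=Re^{-B}$. A candidate at time $t_c$ carries a uniform $U\in[0,1]$, which is held for an independent exponential time $\Delta$ of mean $\tau_p$. During the hold, the trigger fires whenever $U<A(\pm x)$, where

$$
A(x)=e^{x-B}\,\frac{1+e^{B-2S}}{1+e^{x-2S}} .
$$

For $|x|\le B$ we have $|A(x)-e^{x-B}|\le e^{B-2S}$ and $|A'|\le1$. Equation (4) also gives $|\dot x|\le2B/\tau_s$.

Starting *at rest* means that $y_i=Lm_i$ and no trigger holds a candidate. Define an auxiliary network in which a candidate fires throughout its hold if $U<e^{\pm x(t_c)-B}$, and otherwise does not fire. Put

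$$
\Delta_0=\frac{5L}{2G}\,\tau_s,\qquad t_{\rm rec}=\tau_s\ln\frac{2G}{L}.
$$

*Failures.* We follow the auxiliary network until time $t_0$ or the first of four failures. The first three bounds below apply to each candidate.

1. The value $U$ lies within $2B\Delta/\tau_s+e^{B-2S}$ of $e^{\pm x(t_c)-B}$. This has probability at most $4B\tau_p/\tau_s+2e^{B-2S}$.
2. The hold is too short, $\Delta<\Delta_0$. This has probability at most $\Delta_0/\tau_p$.
3. Another candidate arrives at the same site within $\Delta+t_{\rm rec}$. By optional stopping, the expected number of such arrivals is $2R(\tau_p+t_{\rm rec})$, which bounds the probability.
4. Some latch has $|\eta|\ge\tanh(L/2)$ before $t_0$. This has total probability at most $2n(1+t_0/\tau_s)e^{-L}$.

Without failure 1, the true firing condition agrees with the auxiliary one throughout each hold. The two networks therefore coincide until a failure occurs.

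*Latches.* Assume that failures 2–4 do not occur. Then $|y|\ge L/2$ implies $m=\operatorname{sign}y$. Let $\sigma_i$ be the sign of the latest pulse at site $i$, or the initial output if there has been none. We show by induction that $L/2\le\sigma_iy_i\le2L$ just before each candidate at that site.

This interval is invariant in the absence of a pulse. During a positive pulse, as long as $y\le L/2$, Eq. (18) gives

$$
\tau_s\dot y\ge2G-3L/2\ge G .
$$

Starting from $y\ge-2L$, the input therefore reaches $L/2$ within $\Delta_0$, and it then stays above that level. When the pulse ends, $y\le2G+L$. After that, $y-L$ decays with time constant $\tau_s$, so $y\le2L$ after a further time $t_{\rm rec}$. Negative pulses are symmetric.

This closes the induction. It also shows that $m_i=\sigma_i$ except within $\Delta_0$ after a candidate.

*Comparison with the effective model.* Only a candidate of sign $-\sigma_i$ can flip $\sigma_i$, and it does so with probability $e^{-\sigma_ix_i-B}$. This is the clock construction of Appendix C, with additional idle rings.

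Condition on the candidate times, the hold lengths and the latch noise. These determine failures 2–4, and they are independent of the hidden noise and of the values $U$. The auxiliary network consults $x_i$ only at candidate times, so the coupling argument of Appendix C applies with two changes. The clock rate per site is $2R$, and the local outputs are frozen for a time $\alpha-\Delta_0$ instead of $\alpha$.

Bounding the error by 1 when $\alpha<\Delta_0$ replaces $\Theta$ by $\Theta'=\Theta+\Delta_0$. The probability that $\sigma$ separates from the effective model in the absence of these failures is thus at most

$$
2nR\Theta'\,\big[1+2(d+1)Rt_0\big].
$$

A candidate falls within $\Delta_0$ before the readout with probability at most $2nR\Delta_0$.

*Choice of parameters.* Take $t_0=\ell/(2\gamma\lambda)$. The expected number of candidates is $N=2nRt_0=ne^B\ell/\lambda$, which does not depend on $\tau_p$, $G$, $S$ or $L$. Adding all contributions gives

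$$
\begin{aligned}
\|\operatorname{Law}m(t_0)-\pi\|\le{}&\frac\epsilon2+\frac{4NB\tau_p}{\tau_s}+\frac{N\Delta_0}{\tau_p}\\
&+\Big\{2Ne^{B-2S}+2NR\big[\tau_p+t_{\rm rec}+(d+1)\Theta'\big]+2nR(\Theta'+\Delta_0)\Big\}\\
&+2n\Big(1+\frac{t_0}{\tau_s}\Big)e^{-L}.
\end{aligned} \tag{D1}
$$

We make each of the last four terms at most $\epsilon/8$ by choosing parameters in the following order.

1. Set $\tau_p=\epsilon\tau_s/(32NB)$.
2. Choose $G/L$ so that $\Delta_0=\epsilon\tau_p/(8N)$. This also fixes $t_{\rm rec}$ and $\Theta'$.
3. Increase $S$ until the term in braces is at most $\epsilon/8$. This is possible because $R\le e^{B-2S}/\tau_p$, and it fixes $t_0$.
4. Increase $L$ at fixed $G/L$ until the last term is at most $\epsilon/8$.

The total error is then at most $\epsilon$. At fixed $d$ and $W$, these choices give

$$
S,\,L=O\Big(\ln\frac N\epsilon\Big),\qquad \frac GL=O\Big(\frac{N^2}{\epsilon^2}\Big),\qquad \frac{t_0}{\tau_s}=O\Big(\frac{N^2}{n\epsilon}\ln\frac N\epsilon\Big).
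$$

They depend on the target only through a lower bound on $\lambda$ and an upper bound on $\ell$. Both bounds exist uniformly over the compact family (1), so one set of weights serves the whole family. This proves the statement of Sec. IV D.
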